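\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Sharp norm estimates for composition operators]
{Sharp norm estimates and extremal symbols for composition operators on noncommutative Hardy spaces}
\author{Claude}
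\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a free holomorphic self-map of the noncommutative ball $[B(\cH)^n]_1$ and let $\lambda=\varphi(0)$. Popescu proved that the composition operator $C_\varphi$ on $H^2_{\bf ball}$ satisfies
$(1-\|\lambda\|^2)^{-1}\le\|C_\varphi\|^2\le(1+\|\lambda\|)/(1-\|\lambda\|)$. We improve the upper estimate to
$$
\|C_\varphi\|^2\le\max_{\|w\|\le1}\frac{1-|\lambda w|^2-\langle\Delta w,w\rangle}{|1-\lambda w|^2},
$$
where $\Delta$ is the prediction-error matrix of $I-\varphi^*\varphi$, and show that this bound is attained for every possible pair $(\lambda,\Delta)$.

We then study equality in Popescu's estimates. Let $\lambda\ne0$ and let $b$ be the component of $\varphi$ in the direction of $\lambda$. The lower estimate is attained exactly when $b$ is constant. If $b$ is also a right multiplier, the upper estimate is attained exactly when $b$ is inner, which extends a theorem of Shapiro. Without that hypothesis the equivalence fails for every $n\ge2$: a generic symbol attains the upper estimate with $b$ not inner, and there are such symbols in the noncommutative disc algebra. The same construction gives a non-inner function whose noncommutative Clark measure is singular.
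\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] A noncommutative Littlewood identity
\item[2.] The best norm estimate in terms of the prediction-error matrix
\item[3.] Noncommutative Shapiro theorem
\item[4.] Extremal symbols with no inner component
\item[5.] Singular Clark measures of non-inner functions
\item[6.] Norm estimates on noncommutative varieties
\end{enumerate}
\quad References
}

\section*{Introduction}

For an analytic self-map $\varphi$ of the unit disc $\DD$, Littlewood's subordination principle (\cite{L}) leads to the estimate $\|C_\varphi\|^2\le(1+|\varphi(0)|)/(1-|\varphi(0)|)$ for the composition operator $C_\varphi f:=f\circ\varphi$ on $H^2(\DD)$. Nordgren (\cite{N}) showed that inner functions give equality. Shapiro (\cite{Sh}) proved that, when $\varphi(0)\ne0$, no other functions do. Quantitative refinements in one variable are due to Brevig and Perfekt (\cite{BP}) and to Kumari, Muthukumar and Sarkar (\cite{KMS}). Jury (\cite{J}) obtained norm estimates from de Branges--Rovnyak spaces and extended Littlewood's bound to the Drury--Arveson space. The noncommutative theory was started by Popescu in \cite{Po}, and the goal of the present paper is to sharpen his main theorem.

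We need some notation. Let $\FF_n^+$ be the set of words in $n$ letters, and let $[B(\cH)^n]_1$ be the set of strict row contractions on a separable infinite dimensional Hilbert space. The Hardy space $H^2_{\bf ball}$ consists of the power series $f=\sum_{\alpha\in\FF_n^+}f_\alpha Z_\alpha$ with $\|f\|_2^2:=\sum|f_\alpha|^2<\infty$. We identify it with the full Fock space $F_n^2$. A bounded free holomorphic function $u$ is identified with the operator of left multiplication by $u$, whose norm is $\|u\|_\infty$. These operators form the algebra $F_n^\infty$, and the norm closure of the polynomials is the noncommutative disc algebra $\cA_n$. A function, or a row of functions, is {\it inner} if it is an isometry. Points of the unit ball $\BB_n$ are written as rows, and other vectors of $\CC^n$ as columns.

Let $\varphi=[\varphi_1,\ldots,\varphi_n]$ be a free holomorphic self-map of $[B(\cH)^n]_1$. Put $\lambda:=\varphi(0)$ and $\rho:=\|\lambda\|$. Theorem 2.3 of \cite{Po} states that
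\begin{equation}\tag{P}\label{P}
\frac1{1-\rho^2}\le\|C_\varphi\|^2\le\Lambda_\rho:=\frac{1+\rho}{1-\rho}.
\end{equation}
We call $\varphi$ {\it extremal} if $\|C_\varphi\|^2=\Lambda_\rho$. By Theorem 2.2 of \cite{Po}, inner self-maps are extremal.

In Section 1, we compute the exact loss in the subordination argument. The resulting identity contains the upper estimate in \eqref{P}.

In Section 2, we bring in the $n\times n$ matrix $\Delta_\varphi$ defined by
$$
\langle\Delta_\varphi v,v\rangle:=\inf\{\|h\|^2-\|\varphi h\|^2:\ h\in(F_n^2)^{(n)},\ h(0)=v\}.
$$
This is the prediction-error operator of $I-\varphi^*\varphi$ in the sense of \cite{Po-ent}. For $n=1$ it equals $\exp\int_\TT\log(1-|\varphi|^2)\,dm$, by Szeg\H o's theorem. We prove that
$$
\|C_\varphi\|^2\le\Gamma(\lambda,\Delta_\varphi),\qquad\text{where}\quad
\Gamma(\lambda,\Delta):=\max_{w\in\CC^n,\ \|w\|\le1}\frac{1-|\lambda w|^2-\langle\Delta w,w\rangle}{|1-\lambda w|^2}.
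$$
The possible values of $\Delta_\varphi$ are the matrices $0\le\Delta\le I-\lambda^*\lambda$, and for each of them a linear fractional map gives equality. At the two ends of this range, $\Gamma$ equals the two sides of \eqref{P}. For $n=1$, the inequality can also be extracted from Jury's estimate $\|C_\varphi\|\le\|1/f\|_\infty\|f\|_{H(\varphi)}$ in \cite{J}, by taking $f$ in the span of $1$ and $\varphi$.

In Section 3, we assume $\lambda\neq0$ and consider $b:=\varphi\lambda^*/\rho$, the component of $\varphi$ in the direction of $\lambda$. The lower estimate in \eqref{P} is attained if and only if $b$ is constant. The natural free analogue of Shapiro's theorem is the statement
\begin{equation}\tag{S}\label{S}
\varphi\text{ is extremal}\iff b\text{ is inner}.
\end{equation}
We prove \eqref{S}, in quantitative form, whenever right multiplication by $b$ is bounded. This covers the case $n=1$, all rational symbols, and all symbols holomorphic on a larger ball.

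In Section 4, we show that \eqref{S} is false in general for every $n\ge2$. Among the self-maps with $\varphi(0)=\lambda$, with the $H^2_{\bf ball}$-metric, those which are extremal with $b$ not inner form a dense $G_\delta$. There are also counterexamples with entries in $\cA_n$. Thus the hypothesis of Section 3 cannot be dropped or replaced by continuity up to the boundary.

In Section 5, we apply the construction to Clark measures. In one variable, a function is inner if and only if its Clark measure is singular. Jury and Martin (\cite{JM}) proved that inner functions in $F_n^\infty$ have singular noncommutative Clark measures, and Jury, Martin and Shamovich (\cite{JMS2}) proved the converse for rational functions. To our knowledge, the general converse was open. We show that it fails, even in $\cA_n$.

In Section 6, we carry the estimate of Section 2 over to noncommutative varieties, and in particular to the Drury--Arveson space, where it is again sharp.

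We do not obtain a closed formula for $\|C_\varphi\|$ for arbitrary symbols. Outside the class of Section 3, our only necessary and sufficient condition for extremality is the operator-theoretic one in Corollary \ref{crit}.

\section{A noncommutative Littlewood identity}

In this section, we turn the subordination inequality into an identity. We first collect the standard facts that will be used. Let $S_i$ and $R_i$ denote left and right multiplication by $Z_i$ on $F_n^2$, and let $S:=[S_1,\ldots,S_n]$.

\begin{enumerate}
\item[(a)] $F_n^\infty$ is the commutant of $R_1,\ldots,R_n$ (\cite{Po-an}). For a polynomial $p$ and a row contraction $T$ we have $\|p(T)\|\le\|p\|_\infty$ (\cite{Po-von}).
\item[(b)] A pure row isometry $V$ is unitarily equivalent to $S\otimes I_\cL$, where $\cL:=\ker V^*$ and $x\in\cL$ corresponds to $1\otimes x$ (\cite{Po-dil}).
\item[(c)] The Ces\`aro means of $u\in F_n^\infty$ are polynomials. They increase neither $\|\cdot\|_\infty$ nor $\|\cdot\|_2$, and they converge to $u$ in $\|\cdot\|_2$ (\cite{DP}). On bounded subsets of $F_n^\infty$, convergence in $\|\cdot\|_2$ is strong operator convergence, so multiplication is jointly continuous there.
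\item[(d)] The free holomorphic self-maps of $[B(\cH)^n]_1$ are the rows $\varphi$ over $F_n^\infty$ with $\|\varphi\|_\infty\le1$ and $\|\varphi(0)\|<1$. They satisfy $\|C_\varphi\|^2\ge(1-\|\mu\|^2)/(1-\|\varphi(\mu)\|^2)$ for $\mu\in\BB_n$ (\cite[Theorems 1.1 and 2.3]{Po}).
\end{enumerate}

It costs nothing to work in a more general setting. Let $T=[T_1,\ldots,T_n]$ be a row contraction on a Hilbert space $\cK$, and let $\xi\in\cK$ be a unit vector with $T_i^*\xi=\overline\lambda_i\xi$, where $\lambda\in\BB_n$. Write $\lambda=\rho\zeta$ with $\rho\geq0$ and $\|\zeta\|=1$, and let $D:=(I-T^*T)^{1/2}$, acting on $\cK^{(n)}$. For a polynomial $f$, set $Cf:=f(T)\xi$, so that $\langle Cf,\xi\rangle=f(\lambda)$. When $T=\varphi$ and $\xi=1$, we have $C=C_\varphi$.

For a polynomial $f$ and $\alpha\in\FF_n^+$, define
$$
y_\alpha:=(S_\alpha^*f)(\lambda),\qquad v_\alpha:=(y_{\alpha i})_{i=1}^n\in\CC^n,\qquad
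h_\alpha(f):=(CS_{\alpha i}^*f)_{i=1}^n\in\cK^{(n)},
$$
and let $Qf:=\bigoplus_\alpha Dh_\alpha(f)$. Only finitely many terms are nonzero. The operator $R_\zeta:=\sum\overline\zeta_iR_i$ is an isometry. We denote by $\nu_f$ the spectral measure of the vector $f$ for a unitary extension of $R_\zeta$.

\begin{theorem}\label{identity}
For every polynomial $f$,
\begin{equation}\label{id}
\|Cf\|^2+\|Qf\|^2=\sum_\alpha\left(|y_\alpha|^2-|\lambda v_\alpha|^2\right)=\int_\TT\frac{1-\rho^2}{|1-\rho w|^2}\,d\nu_f(w).
\end{equation}
In particular, $C$ and $Q$ extend to operators on $F_n^2$ of norm at most $\Lambda_\rho^{1/2}$.
\end{theorem}

\begin{proof}
Since $S_\alpha^*f=f_\alpha+\sum_iZ_iS_{\alpha i}^*f$, we have
\begin{equation}\label{rec}
y_\alpha=f_\alpha+\lambda v_\alpha,\qquad CS_\alpha^*f=f_\alpha\xi+Th_\alpha(f).
\end{equation}
The vectors $CS_\alpha^*f$ and $Th_\alpha(f)$ have the same component orthogonal to $\xi$. Their inner products with $\xi$ are $y_\alpha$ and $\lambda v_\alpha$, respectively. Hence
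$$
\|CS_\alpha^*f\|^2=|y_\alpha|^2-|\lambda v_\alpha|^2+\sum_{i=1}^n\|CS_{\alpha i}^*f\|^2-\|Dh_\alpha(f)\|^2.
$$
Summing over $\alpha$ gives the first equality.

Now let $y:=\sum y_\alpha Z_\alpha$. The coefficients of $\rho R_\zeta^*y$ are the numbers $\lambda v_\alpha$, so $f=(I-\rho R_\zeta^*)y$. The middle term of \eqref{id} is therefore
$$
\|y\|^2-\rho^2\|R_\zeta^*y\|^2=\re\left\langle(I+\rho R_\zeta^*)(I-\rho R_\zeta^*)^{-1}f,f\right\rangle.
$$
Expanding in powers of $\rho$ and using $\langle R_\zeta^{*k}f,f\rangle=\int\overline w^k\,d\nu_f$, we obtain the second equality.
\end{proof}

\begin{corollary}\label{crit}
For every $f\in F_n^2$,
\begin{equation}\label{gap}
\Lambda_\rho\|f\|^2-\|Cf\|^2\ge\|Qf\|^2+\frac{\rho}{1-\rho^2}\|R_\zeta f-f\|^2.
\end{equation}
If $\rho>0$, then $\|C\|^2=\Lambda_\rho$ if and only if there are unit vectors $f^{(k)}$ with $Qf^{(k)}\to0$ and $R_\zeta f^{(k)}-f^{(k)}\to0$.
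\end{corollary}

\begin{proof}
For $w\in\TT$ we have
$$
\Lambda_\rho-\frac{1-\rho^2}{|1-\rho w|^2}=\Lambda_\rho\,\frac{\rho|1-w|^2}{|1-\rho w|^2}.
$$
Integrate against $\nu_f$, and use $1-\rho\le|1-\rho w|\le1+\rho$ and $\int|1-w|^2d\nu_f=\|R_\zeta f-f\|^2$.
\end{proof}

\section{The best norm estimate in terms of the prediction-error matrix}

This section contains the improved form of \eqref{P} and the proof that it is optimal. In the setting of Section 1, define $\Delta_T\in M_{n\times n}$ by
$$
\langle\Delta_Tv,v\rangle:=\inf\left\{\|Dh\|^2:\ h\in\cK^{(n)},\ (\langle h_i,\xi\rangle)_{i=1}^n=v\right\}.
$$
The right-hand side is a quadratic form, being the squared distance from $D(v_i\xi)_i$ to a fixed subspace. The choice $h=(v_i\xi)_i$ shows that $0\le\Delta_T\le I-\lambda^*\lambda$. For $T=\varphi$ and $\xi=1$, this is the matrix $\Delta_\varphi$ of the introduction.

We begin by solving the extremal problem which defines $\Gamma$, with a Lagrange multiplier $t$.

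\begin{lemma}\label{lagr}
Let $0\neq\lambda\in\BB_n$, let $0\le\Delta\le I-\lambda^*\lambda$, and put $\Sigma:=\Delta+\lambda^*\lambda$. There are $t\ge0$ and $z\in\CC^n$ such that
\begin{equation}\label{kkt}
(\Sigma+t)z=(1+t)\lambda^*,\qquad\|z\|\le1,\qquad t(1-\|z\|)=0.
\end{equation}
Moreover, $\ell:=\lambda z$ lies in $(0,1)$, $\Gamma(\lambda,\Delta)=(1+t)/(1-\ell)$, and
\begin{equation}\label{sproc}
(1+t)|y|^2-\langle(\Sigma+t)v,v\rangle\le\Gamma(\lambda,\Delta)\,|y-\lambda v|^2,\qquad y\in\CC,\ v\in\CC^n.
\end{equation}
\end{lemma}

\begin{proof}
Since $\lambda^*\lambda\le\Sigma$, the vector $\lambda^*$ is in the range of $\Sigma$. Taking inverses on that range, $z(t):=(1+t)(\Sigma+t)^{-1}\lambda^*$ is continuous on $[0,\infty)$ and tends to $\lambda^*$ as $t\to\infty$. If $\|z(0)\|\le1$, take $t=0$. Otherwise take $t$ with $\|z(t)\|=1$. This gives \eqref{kkt}.

We have $(1+t)\ell=\langle(\Sigma+t)z,z\rangle>0$ and $\ell\le\|\lambda\|<1$. The Cauchy--Schwarz inequality for $\Sigma+t$, applied to $v$ and $z$, gives
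$\langle(\Sigma+t)v,v\rangle\ge(1+t)|\lambda v|^2/\ell$. Also
$$
|y|^2\le\frac{|y-\lambda v|^2}{1-\ell}+\frac{|\lambda v|^2}{\ell}.
$$
Together these prove \eqref{sproc} with the constant $(1+t)/(1-\ell)$. Taking $y=1$ and $\|v\|\le1$, we get $\Gamma(\lambda,\Delta)\le(1+t)/(1-\ell)$. Equality holds because $1-\langle\Sigma z,z\rangle=(1+t)(1-\ell)$.
\end{proof}

\begin{theorem}\label{main}
In the setting of Section 1, $\|C\|^2\le\Gamma(\lambda,\Delta_T)$. In particular, every free holomorphic self-map $\varphi$ of $[B(\cH)^n]_1$ satisfies
$$
\|C_\varphi\|^2\le\Gamma(\varphi(0),\Delta_\varphi).
$$
\end{theorem}

\begin{proof}
If $\lambda=0$, then $\Gamma=1$ and Theorem \ref{identity} applies. Otherwise use Lemma \ref{lagr} with $\Delta=\Delta_T$. Let $f$ be a polynomial. The inner products of the entries of $h_\alpha(f)$ with $\xi$ form the vector $v_\alpha$, so $\|Dh_\alpha(f)\|^2\ge\langle\Delta v_\alpha,v_\alpha\rangle$. Note also that $\sum\|v_\alpha\|^2\le\sum|y_\alpha|^2$. By \eqref{id}, \eqref{sproc} and \eqref{rec},
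\begin{align*}
\|Cf\|^2&\le\sum_\alpha\left(|y_\alpha|^2-\langle\Sigma v_\alpha,v_\alpha\rangle\right)
\le\sum_\alpha\left((1+t)|y_\alpha|^2-\langle(\Sigma+t)v_\alpha,v_\alpha\rangle\right)\\
&\le\Gamma(\lambda,\Delta)\sum_\alpha|y_\alpha-\lambda v_\alpha|^2=\Gamma(\lambda,\Delta)\|f\|^2.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{explicit}
Let $\varphi(0)=\rho\zeta$ with $\rho>0$ and $\|\zeta\|=1$. If $\Delta_\varphi\zeta^*\ne0$, then $\varphi$ is not extremal. If $\Delta_\varphi\ge\delta\zeta^*\zeta$ with $\delta\geq0$, which holds for $\delta=1-\|\varphi\|_\infty^2$, then
$$
\|C_\varphi\|^2\le
\begin{cases}
\dfrac{1+\rho}{1-\rho}-\dfrac{\delta}{(1-\rho)^2}&\text{if }\delta\le\rho(1-\rho),\\[3mm]
1+\dfrac{\rho^2}{\delta}&\text{if }\delta\ge\rho(1-\rho).
\end{cases}
$$
\end{corollary}

\begin{proof}
The maximum defining $\Gamma(\lambda,0)=\Lambda_\rho$ is attained only at $w=\zeta^*$, which proves the first assertion. For the second, $\Gamma$ is decreasing in $\Delta$, and $\Gamma(\lambda,\delta\zeta^*\zeta)$ is the maximum of $(1-(\rho^2+\delta)x^2)/(1-\rho x)^2$ on $[0,1]$. It is attained at $x=\min\{1,\rho/(\rho^2+\delta)\}$.
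\end{proof}

We now show that Theorem \ref{main} cannot be improved for any value of the data.

\begin{theorem}\label{sharp}
Let $\lambda\in\BB_n$ and $0\le\Delta\le I-\lambda^*\lambda$. There is a linear fractional self-map $\varphi$ of $[B(\cH)^n]_1$ with $\varphi(0)=\lambda$, $\Delta_\varphi=\Delta$, and
$$
\|C_\varphi\|^2=\sup_{\mu\in\BB_n}\frac{1-\|\mu\|^2}{1-\|\varphi(\mu)\|^2}=\Gamma(\lambda,\Delta).
$$
\end{theorem}

\begin{proof}
Let $B:=(I-\Delta-\lambda^*\lambda)^{1/2}$. If $\lambda=0$, take $\varphi(X)=XB$. Otherwise take $t,z,\ell$ from Lemma \ref{lagr} and put
$$
c:=\sqrt{(1+t)(1-\ell)},\qquad\kappa:=(1+t)/c,\qquad\beta:=Bz/c.
$$
From \eqref{kkt} we obtain
\begin{gather*}
B\beta=\kappa(z-\lambda^*),\qquad\|\beta\|^2=\frac{\|z\|^2-\ell}{1-\ell}\le1,\qquad t\|\beta\|^2=t,\\
\Delta z=(1+t-\ell)\lambda^*-tz,\qquad\langle\Delta z,z\rangle=(\ell-t)(1-\ell).
\end{gather*}
In particular, $t\le\ell<1$. These relations show that
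$$
\begin{bmatrix}-t\beta&B\\ c&\lambda\\-\kappa\Delta^{1/2}z&\Delta^{1/2}\end{bmatrix}:\CC\oplus\CC^n\to\CC^n\oplus\CC\oplus\CC^n
$$
is an isometry. Indeed, $B^2+\lambda^*\lambda+\Delta=I$ and $-tB\beta+c\lambda^*-\kappa\Delta z=0$, and the first column has squared norm $t^2+(1+t)(1-\ell)+(1+t)(\ell-t)=1$. Define
$$
\varphi(X):=\lambda+c\,(I+tX\beta)^{-1}XB.
$$
For $h\in(F_n^2)^{(n)}$, let $x:=(I+tS\beta)^{-1}SBh$. Then $\varphi h=cx+\lambda h$ and $x=S(Bh-t\beta x)$, so $\|x\|=\|Bh-t\beta x\|$. Applying the isometry above to $x\oplus h$ gives
\begin{equation}\label{coll}
\|h\|^2-\|\varphi h\|^2=\|\Delta^{1/2}(h-\kappa zx)\|^2.
\end{equation}
Thus $\varphi$ is a self-map. Since $x(0)=0$, we also get $\Delta_\varphi\ge\Delta$.

For the reverse inequality, take $h=v+\kappa zu$, where $v\in\CC^n$, $u\in F_n^2$ and $u(0)=0$. Then $h-\kappa zx=v+\kappa z(u-x)$ and
$$
(I+tS\beta)(u-x)=(I-S\beta)u-SBv.
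$$
The contraction $S\beta$ raises degrees, so $I-S\beta$ has dense range in $F_n^2\ominus\CC$. Hence $u-x$ can be made arbitrarily small, and \eqref{coll} gives $\Delta_\varphi\le\Delta$.

Finally, for $0<s<1$ we have
$$
\varphi(s\beta^*)=z^*-\frac{1-s}{1+ts}(z^*-\lambda).
$$
Consider the quotient $(1-\|s\beta\|^2)/(1-\|\varphi(s\beta^*)\|^2)$ as $s\to1$. If $\|z\|<1$, then $t=0$ and the limit is $(1-\|\beta\|^2)/(1-\|z\|^2)=1/(1-\ell)$. If $\|z\|=1$, then $\|\beta\|=1$, the denominator is $2(1-s)(1-\ell)/(1+t)+O((1-s)^2)$, and the limit is $(1+t)/(1-\ell)$. In both cases the limit is $\Gamma(\lambda,\Delta)$. Fact (d) and Theorem \ref{main} finish the proof.
\end{proof}

\section{Noncommutative Shapiro theorem}

In this section, we study the cases of equality in \eqref{P}. Let $\varphi(0)=\rho\zeta$ with $\rho>0$ and $\|\zeta\|=1$, and let $b:=\varphi\zeta^*$. Multiplying $\varphi$ on the right by a unitary matrix multiplies $C_\varphi$ by a unitary operator. In proofs we may therefore assume that $\zeta=[1,0,\ldots,0]$, so that $b=\varphi_1$ and $R_\zeta=R_1$.

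Note that $b$ is inner if and only if $\|b\|_2=1$. Indeed, all diagonal entries of the positive operator $I-b^*b$ equal $1-\|b\|_2^2$.

\begin{theorem}\label{shapiro}
Let $\varphi$, $\rho$ and $b$ be as above. Then the following statements hold.
\begin{enumerate}
\item[(i)] $\|C_\varphi\|^2=(1-\rho^2)^{-1}$ if and only if $b$ is constant.
\item[(ii)] If $b$ is inner, then $\varphi$ is extremal.
\item[(iii)] If right multiplication by $b$ is bounded on $F_n^2$, with norm $K$, then
$$
\|C_\varphi\|^2\le\frac{1+\rho}{1-\rho}-\frac{\rho\,(1-\|b\|_2^2)}{\rho(1+K)^2+(1+\rho)^2}.
$$
In this case $\varphi$ is extremal if and only if $b$ is inner.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $f=(1-\rho Z_1)^{-1}$ has $\|f\|^2=(1-\rho^2)^{-1}$, and
$$
C_\varphi f=(1-\rho b)^{-1}=\frac1{1-\rho^2}\left(1+\rho(1-\rho b)^{-1}(b-\rho)\right).
$$
The two terms are orthogonal, so
$$
\|C_\varphi\|^2\ge\frac1{1-\rho^2}\left(1+\frac{\rho^2\|b-\rho\|_2^2}{(1+\rho)^2}\right).
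$$
This proves the direct implication in (i). Conversely, let $b=\rho$, and let $\epsilon_1$ be the column $(1,0,\ldots,0)$. Write $h\in(F_n^2)^{(n)}$ as $h_1(0)\epsilon_1+h'$. Then $\varphi h=\rho h_1(0)+\varphi h'$ and $(\varphi h')(0)=0$, whence $\|Dh\|^2=(1-\rho^2)|h_1(0)|^2+\|Dh'\|^2$. So Corollary \ref{explicit} applies with $\delta=1-\rho^2$, and (i) follows.

To prove (ii), let $f$ be a polynomial in $Z_1$ alone. Only the first entry of $h_\alpha(f)$ can be nonzero, so $Qf=0$ when $b$ is inner. Apply Corollary \ref{crit} to $f^{(k)}=k^{-1/2}\sum_{j<k}Z_1^j$.

We now prove (iii). Since $\varphi$ commutes with the right creation operators, we have $\|D\sum_jh^{(j)}Z_j\|^2=\sum_j\|Dh^{(j)}\|^2$ for columns $h^{(j)}$. Hence $\Pi_jDh:=D(hZ_j)$ defines a row isometry on the closure of the range of $D$. By the von Neumann inequality, $\|D(hp)\|\le K_p\|Dh\|$ for each polynomial $p$, where $K_p$ is the norm of right multiplication by $p$. The Ces\`aro means $p$ of $b$ satisfy $K_p\le K$. Passing to the limit, we obtain
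$$
\|D(hb)\|\le K\|Dh\|,\qquad h\in(F_n^2)^{(n)}.
$$
Let $f$ be a polynomial. Since $S_{\alpha i}^*(fZ_1)=(S_{\alpha i}^*f)Z_1+\delta_{i1}f_\alpha$, we have
$$
h_\alpha(R_1f)=h_\alpha(f)\,b+f_\alpha\epsilon_1.
$$
Apply $D$, take $\ell^2$-norms over $\alpha$, and use $\|D\epsilon_1\|^2=1-\|b\|_2^2$. This gives
$$
(1-\|b\|_2^2)^{1/2}\|f\|\le\|QR_1f\|+K\|Qf\|\le(1+K)\|Qf\|+\Lambda_\rho^{1/2}\|R_1f-f\|.
$$
By the Cauchy--Schwarz inequality and \eqref{gap},
$$
(1-\|b\|_2^2)\|f\|^2\le\left((1+K)^2+\frac{(1+\rho)^2}{\rho}\right)\left(\Lambda_\rho\|f\|^2-\|C_\varphi f\|^2\right).
$$
This proves the estimate in (iii). The last assertion follows from it and from (ii).
\end{proof}

When $n=1$ we have $K\le1$, and Theorem \ref{shapiro} contains Shapiro's theorem. For general $n$, the hypothesis of (iii) holds if $\sum_k(\sum_{|\alpha|=k}|b_\alpha|^2)^{1/2}<\infty$, where $b_\alpha$ are the coefficients of $b$. It therefore holds if $b$ is free holomorphic on a ball of radius greater than $1$. By \cite[Theorem A]{JMS1}, this includes all rational functions in $F_n^\infty$.

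\section{Extremal symbols with no inner component}

In this section, we show that \eqref{S} fails for $n\ge2$: an extremal symbol need not have an inner component in the direction of $\varphi(0)$. The main step is a perturbation, small in $H^2_{\bf ball}$, which makes a given symbol almost extremal.

For a scalar function $b$ with $\|b\|_\infty\le1$ and $b(0)=0$, define
$$
N_b(r):=(1-r^2)\|(1-rb)^{-1}\|_2^2,\qquad0<r<1.
$$
By (c), $N_b(r)$ is $\|\cdot\|_2$-continuous in $b$ for each fixed $r$. The vector $g_r:=(I-rb)^{-1}1$ satisfies $g_r=1+rbg_r$, and the two terms are orthogonal. Consequently, $N_b\le1$ and
\begin{equation}\label{N}
1-N_b(r)=r^2\left(\|g_r\|^2-\|bg_r\|^2\right),\qquad\|(I-b)g_r-1\|^2\le1-r.
\end{equation}
For $-1<\rho<1$, let
$$
\Theta_\rho(X):=(I+\rho X_1)^{-1}\left[\rho I+X_1,\ \sqrt{1-\rho^2}\,X_2,\ \ldots,\ \sqrt{1-\rho^2}\,X_n\right].
$$
This is an automorphism of $[B(\cH)^n]_1$ with inverse $\Theta_{-\rho}$, and it is an inner row (see \cite[Section 2]{Po}).

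\begin{lemma}\label{test}
Let $\psi$ be a self-map of $[B(\cH)^n]_1$ with $\psi(0)=0$ and $\limsup_{r\to1}N_{\psi_1}(r)=1$. Then $\varphi:=\Theta_\rho\circ\psi$ is extremal for every $\rho\in(0,1)$.
\end{lemma}

\begin{proof}
Let $f_r(z):=\bigl(1-r\frac{z-\rho}{1-\rho z}\bigr)^{-1}$, regarded as a function of $Z_1$. Then $C_\varphi f_r=(1-r\psi_1)^{-1}$. A change of variable gives
$$
(1-r^2)\|f_r\|_2^2=\int_\TT\frac{1-r^2}{|1-rw|^2}\,\frac{1-\rho^2}{|1+\rho w|^2}\,dm(w)\to\frac1{\Lambda_\rho}\quad\text{as }r\to1.
$$
Hence $\|C_\varphi\|^2\ge\Lambda_\rho$.
\end{proof}

The next lemma has no counterpart in one variable.

\begin{lemma}\label{W}
For every $\varepsilon>0$ there are $W\in\cA_2$ and a bounded positive operator $E$ on $F_2^2$ such that $W(0)=0$, $\|W\|_2<\varepsilon$, $\langle E1,1\rangle<\varepsilon$, and
\begin{equation}\label{E}
I-W^*W=(I-W)^*E(I-W).
\end{equation}
\end{lemma}

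\begin{proof}
For $M>0$ and $s,t\in(0,1)$, consider the following functions of $z=Z_1$:
$$
\omega:=\frac{M(1-s)}{1-sz},\qquad G:=\omega+\omega(0),\qquad\gamma:=\frac{\sqrt{1-t^2}}{1-tz}.
$$
On the closed disc we have $\re\omega>0$ and $|\omega|\le M=\omega(1)$. Put $c:=1+\omega(0)$.

If $F$ is in the classical disc algebra, then $F(S_1)S_2$ is $\|F\|_2$ times an isometry. Thus $\theta:=\gamma Z_2$ is an isometry, and $\theta':=\frac{G\gamma}{G+2}Z_2$ has norm less than $1$. It follows that
$$
J:=G(I-\theta)+2I=(G+2)(I-\theta')
$$
is invertible in $\cA_2$. Define $W:=I-2c(I-\theta)J^{-1}$. Since $J(0)=2c$, we have $W(0)=0$.

Given $y\in F_2^2$, let $x:=J^{-1}y$ and $x':=(I-\theta)x$. Then $(I-W)y=2cx'$ and $y=Gx'+2x$. Also $2\re\langle x,x'\rangle=\|x'\|^2$, because $\theta$ is an isometry. Therefore
\begin{align*}
\|y\|^2-\|Wy\|^2&=4c\re\langle y,x'\rangle-4c^2\|x'\|^2\\
&=4c\left(\re\langle Gx',x'\rangle+(1-c)\|x'\|^2\right)=4c\re\langle\omega x',x'\rangle.
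\end{align*}
This is \eqref{E} with $E:=c^{-1}\re\omega(S_1)$, and $\langle E1,1\rangle\le M(1-s)$.

It remains to estimate $\|W\|_2$. Since $\theta-\theta'=\frac{2\gamma}{G+2}Z_2$, we have
$$
W=\left(1-\frac{2c}{G+2}\right)+\frac{2\gamma}{G+2}\,Z_2\sum_{k\ge0}\theta'^{\,k}\,\frac{2c}{G+2}.
$$
Terms with different degrees in $Z_2$ are orthogonal, so
$$
\|W\|_2^2=\left\|1-\frac{2c}{G+2}\right\|_2^2+\left\|\frac{2c}{G+2}\right\|_2^2\,
\frac{\|2\gamma/(G+2)\|_2^2}{1-\|G\gamma/(G+2)\|_2^2}.
$$
The function $|\gamma|^2$ is the Poisson kernel at $t$. As $t\to1$, the last quotient therefore tends to
$$
\frac{4}{(G(1)+2)^2-G(1)^2}=\frac1{1+G(1)}\le\frac1{1+M}.
$$
As $s\to1$ with $M$ fixed, $2c/(G+2)\to1$ boundedly on $\TT\setminus\{1\}$. It now suffices to choose $M$ large, then $s$ close to $1$, and then $t$ close to $1$.
\end{proof}

We now attach $W$ to the defect of a given symbol, using additional variables.

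\begin{proposition}\label{surgery}
Let $\psi=[\psi_1,\ldots,\psi_d]$ be a row over $F_m^\infty$ with $\psi(0)=0$ and $\|\psi\|_\infty<1$, and let $\varepsilon>0$. There is a row $\Psi=[\Psi_1,\ldots,\Psi_d]$ over $F_{m+2d}^\infty$ with $\Psi(0)=0$ and $\|\Psi\|_\infty\le1$ which has the following properties.
\begin{enumerate}
\item[(i)] $\|\Psi_j-\psi_j\|_2<\varepsilon$ for $j=1,\ldots,d$.
\item[(ii)] $\lim_{r\to1}N_{\Psi_1}(r)$ exists and exceeds $1-\varepsilon$.
\item[(iii)] If $d=1$ and $\psi=sb$, where $0<s<1$ and $\|b\|_\infty\le1$, then
$$
\|\Psi-\psi\|_\infty\le\varepsilon+\sqrt{1-s^2}+\sqrt{1-N_b(s)}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
By the factorization theorem of \cite{Po-an}, we have $I-\psi^*\psi=A^*A$ for some $d\times d$ matrix $A$ over $F_m^\infty$. We recall the reason. The operator $D:=(I-\psi^*\psi)^{1/2}$ is invertible, and the operators $D(R_j\otimes I_d)D^{-1}$ form a row isometry. By similarity, it is pure of multiplicity $d$. So some unitary $U$ carries it to $R\otimes I_d$, and one takes $A:=UD$.

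Let $a$ be the first column of $A$, and put $u:=a(I-\psi_1)^{-1}$. The vector $g:=(I-\psi_1)^{-1}1$ equals $1+\psi_1g$, so $\|u1\|^2=\|g\|^2-\|\psi_1g\|^2=1$.

Adjoin $2d$ new variables, arranged in two rows $Y_1,Y_2$ of length $d$. Let $Y:=[Y_1,Y_2]$ and $\cF:=F_{m+2d}^2$. On $\cF$ the old creation operators form a multiple of the original ones, so the identity $I-\psi^*\psi=A^*A$ persists. A word containing a new letter splits uniquely at its first new letter. Hence, for every column $F$ of bounded functions of the old variables,
\begin{equation}\label{free}
\|FYh\|=\|F1\|\,\|h\|,\qquad h\in\cF^{(2d)}.
\end{equation}
In particular, the operators $V_i:=uY_i$ on $\cF^{(d)}$ form a row isometry $V=[V_1,V_2]$. Each $V_i$ raises the degree in the new variables by one. So $V$ is pure, and $\cL:=\ker V^*$ contains every column which involves only the old variables.

Take $W$ and $E$ from Lemma \ref{W}; note that $\|W\|_\infty\le1$ by \eqref{E}. Using (b), we identify $W(V)$ with $W\otimes I_\cL$. Write $W=Z_1W_1+Z_2W_2$ with $W_i\in\cA_2$, and define
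$$
w:=Y_1W_1(V)+Y_2W_2(V),\qquad\Psi:=\psi+wA.
$$
Then $\Psi(0)=0$ and $uw=W(V)$. By \eqref{free}, $\|wx\|=\|W(V)x\|$ for all $x\in\cF^{(d)}$. The range of $\psi$ is supported on words beginning with an old letter, and the range of $w$ on words beginning with a new letter. Consequently,
\begin{equation}\label{def}
\|h\|^2-\|\Psi h\|^2=\|Ah\|^2-\|W(V)Ah\|^2\ge0,\qquad h\in\cF^{(d)},
\end{equation}
and $\|\Psi\|_\infty\le1$. If $A_j$ is the $j$th column of $A$, then $A_j1\in\cL$. Hence $\|\Psi_j-\psi_j\|_2=\|W\|_2\|A_j1\|<\varepsilon$, which is (i).

To prove (ii), let $g_r:=(I-r\Psi_1)^{-1}1$ and $x_r:=(I-W(V))ag_r$. By \eqref{N}, \eqref{def} and \eqref{E},
$$
1-N_{\Psi_1}(r)=r^2\langle(E\otimes I_\cL)x_r,x_r\rangle.
$$
Since $a=u(I-\psi_1)$ and $W(V)=uw$, we have
$$
x_r=u(I-\psi_1-wa)g_r=u(I-\Psi_1)g_r.
$$
By \eqref{N} and the boundedness of $u$, this tends to $u1$, which is a unit vector in $\cL$. Therefore $1-N_{\Psi_1}(r)\to\langle E1,1\rangle<\varepsilon$.

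Finally, let $d=1$ and $\psi=sb$. For $h\in\cF$, split $ah$ into $VV^*ah$ and a vector of $\cL$. On $\cL$ the operator $W(V)$ has norm $\|W\|_2$, so
$$
\|\Psi-\psi\|_\infty=\|W(V)a\|\le\|a^*V\|+\varepsilon.
$$
With $F:=(I-sb)^{-1}$ and $D_b:=(I-b^*b)^{1/2}$, we have
$$
a^*V=a^*aFY=(1-s^2)FY+s^2D_b^2FY.
$$
By \eqref{free} and \eqref{N}, $\|FY\|=\|F\|_2\le(1-s^2)^{-1/2}$ and
$$
\|D_bFY\|^2=\|F\|_2^2-\|bF\|_2^2=s^{-2}(1-N_b(s)).
$$
This proves (iii).
\end{proof}

Let $\cS_\lambda$ be the set of free holomorphic self-maps of $[B(\cH)^n]_1$ with $\varphi(0)=\lambda$, with the metric $\max_j\|\varphi_j-\varphi_j'\|_2$. By (c) and (d), it is a complete metric space.

\begin{theorem}\label{generic}
Let $n\ge2$ and $0\ne\lambda\in\BB_n$. The extremal symbols $\varphi\in\cS_\lambda$ for which $\varphi\lambda^*/\|\lambda\|$ is not inner form a dense $G_\delta$ subset of $\cS_\lambda$.
\end{theorem}

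\begin{proof}
We may assume $\lambda=[\rho,0,\ldots,0]$. The sets
$$
\cG_k:=\{\psi\in\cS_0:\ N_{\psi_1}(r)>1-1/k\text{ for some }r\in(1-1/k,1)\}
$$
are open in $\cS_0$. We show that they are dense. It is enough to approximate $\psi\in\cS_0$ with $\|\psi\|_\infty<1$. Given $\varepsilon<1/k$, Proposition \ref{surgery} provides a row $\Psi$ in $3n$ variables, which we must bring back to $n$ variables.

Let $\phi,\eta$ be the first two components of $\Theta_s$, where $0<s<1$. They are isometries with orthogonal ranges, and $\|\phi-1\|_2^2=2-2s$. The row
$$
\chi:=[\phi Z_1,\ldots,\phi Z_n,\ \eta Z_1Z_2,\ \eta Z_1^2Z_2,\ldots,\eta Z_1^{2n}Z_2]
$$
is inner and vanishes at $0$. Hence the products $\chi_\alpha$ are orthonormal, as in \cite[Theorem 1.3]{Po}. So substitution of $\chi$ is multiplicative, preserves $\|\cdot\|_2$, and does not increase $\|\cdot\|_\infty$.

It follows that $\psi':=\Psi\circ\chi$ belongs to $\cS_0$ and $N_{\psi_1'}=N_{\Psi_1}$, so that $\psi'\in\cG_k$. Moreover,
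$$
\|\psi_j'-\psi_j\|_2\le\varepsilon+\|\psi_j\circ\chi-\psi_j\|_2.
$$
The last term tends to $0$ as $s\to1$. For polynomials in place of $\psi_j$ this follows from (c), and it extends to $\psi_j$ because the substitutions are isometric. Thus $\cG_k$ is dense.

By Baire's theorem, $\bigcap_k\cG_k$ is dense in $\cS_0$. By (c), the map $\psi\mapsto\Theta_\rho\circ\psi$ is a homeomorphism of $\cS_0$ onto $\cS_\lambda$. Lemma \ref{test} now shows that the extremal symbols are dense in $\cS_\lambda$. They form a $G_\delta$, since $\|C_\varphi\|$ is a supremum of continuous functions of $\varphi$. Finally, the set $\{\varphi:\|\varphi_1\|_2<1\}$ is open. It is also dense, since it contains $\lambda+s(\varphi-\lambda)$ for all $\varphi\in\cS_\lambda$ and $0<s<1$.
\end{proof}

For $n=1$, by contrast, the extremal symbols form a closed nowhere dense subset of $\cS_\lambda$. Theorem \ref{generic} also shows that, for $n\ge2$, every upper bound for $\|C_\varphi\|^2$ which is continuous on $\cS_\lambda$ is at least $\Lambda_\rho$ everywhere. In particular, $K$ cannot be eliminated from the estimate in Theorem \ref{shapiro}(iii).

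Part (iii) of Proposition \ref{surgery} gives counterexamples which are continuous up to the boundary.

\begin{theorem}\label{disc}
Let $n\ge2$ and $0<\varepsilon<1$. There is $b\in\cA_n$ with
$$
\|b\|_\infty\le1,\qquad b(0)=0,\qquad\|b\|_2\le\varepsilon,\qquad\limsup_{r\to1}N_b(r)=1.
$$
Consequently, for $0<\rho<1$, the symbol $\varphi=[(\rho+b)(1+\rho b)^{-1},0,\ldots,0]$ has entries in $\cA_n$ and is extremal, although $\varphi_1$ is not inner.
\end{theorem}

\begin{proof}
We construct polynomials $p_k$, in a growing finite number of variables, with $p_k(0)=0$, $\|p_k\|_\infty\le1$ and $\|p_k\|_2<\varepsilon$. Along with them we construct numbers $r_k,s_k\in(1-4^{-k},1)$ such that, for $k\ge1$,
\begin{equation}\label{ind}
N_{p_k}(s_k)>1-4^{-k},\qquad N_{s_kp_k}(r_j)>1-4^{-j}\quad(1\le j\le k).
\end{equation}
Start with $p_0=0$ and $s_0=1/2$.

Given $p_k$ and $s_k$, apply Proposition \ref{surgery} to $s_kp_k$, with a sufficiently small tolerance not exceeding $4^{-k-1}$. We obtain $\Psi$ with $\|\Psi\|_2<\varepsilon$, with $N_\Psi(r_j)>1-4^{-j}$ for $1\le j\le k$, and with $\lim_{r\to1}N_\Psi(r)>1-4^{-k-1}$. Choose first $r_{k+1}$, and then $s_{k+1}$, so close to $1$ that \eqref{ind} holds at stage $k+1$ with $\Psi$ in place of $p_{k+1}$.

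Let $p_{k+1}:=\sigma(\Psi)$, where $\sigma$ is a Ces\`aro mean of such high order that these finitely many strict inequalities survive and $\|\sigma(p_k)-p_k\|_\infty<2^{-k}$. For $k\ge1$, Proposition \ref{surgery}(iii) and \eqref{ind} give
\begin{align*}
\|p_{k+1}-p_k\|_\infty&\le\|\Psi-s_kp_k\|_\infty+(1-s_k)+2^{-k}\\
&\le4^{-k-1}+\sqrt{1-s_k^2}+2^{-k}+(1-s_k)+2^{-k}\le6\cdot2^{-k}.
\end{align*}

Now substitute $Z_1^jZ_2$ for the $j$th variable. These monomials are isometries with orthogonal ranges. So the substitution preserves $\|\cdot\|_2$ and the functions $N$, and does not increase $\|\cdot\|_\infty$. The images of $p_k$, and hence those of $s_kp_k$, converge in norm to some $b\in\cA_n$. By \eqref{ind}, $N_b(r_j)\ge1-4^{-j}$ for all $j$, so $b$ has the stated properties.

The symbol $\varphi$ is $\Theta_\rho\circ[b,0,\ldots,0]$, which is extremal by Lemma \ref{test}. If $\varphi_1$ were an isometry, then so would be its M\"obius transform $b$, contrary to $\|b\|_2<1$.
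\end{proof}

\section{Singular Clark measures of non-inner functions}

In this section, we show that the functions constructed above have singular Clark measures. We first recall the definitions from \cite{JM}. They are stated there for right multipliers, and the unitary operator which reverses words converts them to the form below.

Let $b\in F_n^\infty$ with $\|b\|_\infty\le1$ and $b(0)=0$, and let $b_s:=b(sS)$ for $0<s<1$. The {\it Clark measure} $\mu_b$ is the positive functional on $\cA_n^*+\cA_n$ whose Herglotz transform is $(1+b)(1-b)^{-1}$. Its quadratic form is given on polynomials by
$$
q(p):=\lim_{s\to1}q_s(p),\qquad q_s(p):=\re\left\langle(I+b_s)(I-b_s)^{-1}p,p\right\rangle.
$$
The absolutely continuous part of $\mu_b$ is the positive functional whose form $q_{ac}$ is the largest closable form dominated by $q$. Its total mass is $q_{ac}(1)$, and $\mu_b$ is {\it singular} if this mass is zero.

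\begin{theorem}\label{clark}
If $\limsup_{r\to1}N_b(r)=1$, then $\mu_b$ is singular. Consequently, for $n\ge2$, there are non-inner contractive functions in $\cA_n$, of arbitrarily small $H^2_{\bf ball}$-norm, whose Clark measures are singular.
\end{theorem}

\begin{proof}
Let $\varepsilon>0$. By \eqref{N}, there is $r$ such that $g:=(I-rb)^{-1}1$ satisfies
$$
\|g\|^2-\|bg\|^2<\varepsilon,\qquad\|(I-b)g-1\|<\varepsilon.
$$
The form $q_s$ is bounded, and $q_s((I-b_s)g)=\|g\|^2-\|b_sg\|^2$. Moreover, $b_s\to b$ strongly. So there are $s<1$ and a polynomial $p$ with $q_s(p)<\varepsilon$ and $\|p-1\|<\varepsilon$.

Comparing homogeneous parts, we see that
$$
q_s(p)=\int_\TT q\bigl(p(wZ)\bigr)\frac{1-s^2}{|1-sw|^2}\,dm(w).
$$
Since $q$ is convex, $q(p(sZ))\le q_s(p)<\varepsilon$. Also $\|p(sZ)-1\|\le\|p-1\|<\varepsilon$.

We thus obtain polynomials $p_k\to1$ in $F_n^2$ with $q(p_k)\to0$, and hence $q_{ac}(p_k)\to0$. The sequence $p_k-1$ is Cauchy for $q_{ac}$ and tends to $0$ in $F_n^2$. By closability, $q_{ac}(p_k-1)\to0$, and therefore $q_{ac}(1)=0$. The last assertion follows from Theorem \ref{disc}.
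\end{proof}

\section{Norm estimates on noncommutative varieties}

In this section, we apply the results of Section 2 in the setting of \cite[Section 7]{Po}. Let $\cN\subseteq F_n^2$ be the Fock space associated with a set of polynomials vanishing at $0$. It contains $1$ and is invariant under $S_1^*,\ldots,S_n^*$. Let $\psi$ be a row contraction whose entries are compressions to $\cN$ of elements of $F_n^\infty$, and assume $\|\psi(0)\|<1$. The composition operator on $\cN$ is $C_\psi\sum f_\alpha Z_\alpha:=\sum f_\alpha\psi_\alpha1$. Define $\Delta_\psi$ as in Section 2, with $\cK=\cN$, $T=\psi$ and $\xi=1$.

\begin{theorem}
Under these assumptions, $\|C_\psi\|^2\le\Gamma(\psi(0),\Delta_\psi)$. If $\cN$ is the symmetric Fock space, that is, the Drury--Arveson space, then for all $\lambda\in\BB_n$ and $0\le\Delta\le I-\lambda^*\lambda$,
$$
\max\left\{\|C_\psi\|^2:\ \psi(0)=\lambda,\ \Delta_\psi\ge\Delta\right\}=\Gamma(\lambda,\Delta).
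$$
\end{theorem}

\begin{proof}
We have $\psi_i^*1=\overline{\psi_i(0)}\,1$, and $C_\psi$ is the restriction to $\cN$ of the operator $C$ of Section 1. So the inequality follows from Theorem \ref{main}.

For the second assertion, let $\psi$ be the compression to $\cN$ of the map $\varphi$ from Theorem \ref{sharp}. Since $\|\psi h\|\le\|\varphi h\|$ for $h\in\cN^{(n)}$, we have $\Delta_\psi\ge\Delta_\varphi=\Delta$. On the Drury--Arveson space, $C_\psi^*$ maps the kernel function at $\mu\in\BB_n$ to the kernel function at $\varphi(\mu)$. Hence
$$
\|C_\psi\|^2\ge\sup_{\mu\in\BB_n}\frac{1-\|\mu\|^2}{1-\|\varphi(\mu)\|^2}=\Gamma(\lambda,\Delta).
$$
The opposite inequality holds for all competing symbols, because $\Gamma$ is decreasing in $\Delta$.
\end{proof}

For $\Delta=0$, the upper bound reduces to those of \cite{J} and \cite[Theorem 7.1]{Po}.

\end{document}
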